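\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LG}{{\mathbb{LG}}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Pairwise incident planes and Pl\"ucker quadrics}
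\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Lines which meet two by two are concurrent or coplanar. For planes there are more possibilities, and those which form an irreducible algebraic family were determined by Morin~\cite{morin} in 1930. This paper is about finite families. Following Morin, we call a family $T$ of pairwise incident planes in $\PP^N$ {\it complete} if every plane which meets all members of $T$ belongs to $T$.

Here is an example. Index a basis of $\CC^7$ by the points of $\PP^2_{\FF_2}$. Each of the seven lines of $\PP^2_{\FF_2}$ selects three basis vectors, hence a plane in $\PP^6$. These seven planes form the {\it Fano family}. Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{thm:main}
Let $T$ be a finite complete family of pairwise incident planes in $\PP^N$, where $N\ge 3$.
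\begin{enumerate}
\item The span of $T$ has dimension $5$ or $6$. In the second case $T$ is projectively equivalent to the Fano family.
\item If the span has dimension $5$ then $\#T\le 20$.
\end{enumerate}
Moreover, for each $10\le k\le 20$ there are complete families of exactly $k$ pairwise incident planes in $\PP^5$, and they have at least $(20-k)$ moduli.
\end{thm}

With $10\le k\le 16$ in the last sentence, this is the main theorem of O'Grady~\cite{og}. Item~(1) is proved in Section~\ref{sec:span} by linear algebra. The rest comes from one fact, Proposition~\ref{prp:key}. A finite complete family in $\PP^5$ is the intersection of the Grassmannian with a $\PP^9$. We show that its points impose independent conditions on the $55$-dimensional space of quadrics of that $\PP^9$, and that the $35$ Pl\"ucker quadrics remain independent there. Hence there are at most $55-35=20$ points. The independence of the conditions also means that the planes of a reduced family can be removed one at a time by deformation, so a single example with $20$ planes yields all the cardinalities and the count of moduli. The example and its deformations are in Section~\ref{sec:exist}. Proposition~\ref{prp:key} is proved in Section~\ref{sec:bound}, by Serre duality on a curve.

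Some words on earlier work. The proof of the bound in~\cite{og} attaches a plane sextic to a member of $T$, uses results from the theory of EPW-sextics to control its singularities, and ends with a case analysis of singular sextics. Existence is deduced there from a theorem of Ferretti on degenerations of Hyperk\"ahler four-folds. Dolgachev and Markushevich~\cite{dm} constructed families of $10$ and of $13$ planes. The family of $20$ planes used below is due to Donten-Bury, van Geemen, G.~Kapustka, M.~Kapustka and Wi\'sniewski~\cite{dgkkw}. They prove completeness by means of a computer calculation of the singular locus of an EPW-sextic; we do it by hand, with a $3\times 3$ matrix. G.~Kapustka and Verra~\cite{kv} obtained the lengths from $11$ to $20$ from singular canonical curves of genus $6$, and proved that the family of $20$ planes is unique. They also gave a second proof of the bound, under additional smoothness assumptions, by excess intersection on $\PP^2\times\PP^2$. Thus it is the proof, and not the list of cardinalities, that is new here. No result of these papers is assumed. The elementary steps that we borrow from~\cite{og} are pointed out, and proved, where they occur.

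\vskip 2mm
\noindent
{\bf Notation and conventions.}
The ground field is $\CC$. Linear and projective spans are denoted by $\la\ \ra$. The span of a family of planes is the smallest projective space containing all of them. From now on \lq\lq complete family\rq\rq\ means complete family of pairwise incident planes. Families in $\PP^5$ of a given kind {\it have at least $m$ moduli} if a complex manifold of dimension $m+\dim\mathrm{PGL}_6=m+35$ parametrizes holomorphically pairwise distinct families of that kind.

\section{Families spanning more than a $\PP^5$}\label{sec:span}

We begin with three consequences of finiteness. The first two, with their proofs, come from Section~2 of~\cite{og}.

\begin{lmm}\label{lmm:basic}
Let $T$ be a finite complete family in $\PP^N$, where $N\ge 3$.
\begin{enumerate}
\item The span of $T$ has dimension at least $5$.
\item Two distinct members of $T$ have exactly one common point.
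\item Every line is disjoint from at least two members of $T$.
\end{enumerate}
\end{lmm}

\begin{proof}
If one of the statements fails, we exhibit infinitely many planes meeting every member of $T$.

(1): If $T$ lies in a space of dimension $3$ or $4$, take the planes of that space.

(2): If two members share a line $L$, they span a $3$-space $M$, and every member meets $L$ or contains a line of $M$. Take the planes of $M$ containing $L$.

(3): If a line $L$ meets all members except possibly $\Lambda$, take the planes which contain $L$ and meet $\Lambda$.
\end{proof}

\begin{rmk}\label{rmk:ambient}
A finite family in $\PP^5\subset\PP^N$ is complete in $\PP^5$ if and only if it is complete in $\PP^N$. Indeed a plane not contained in $\PP^5$ cuts it in at most a line, and Item~(3) applies.
\end{rmk}

Given six independent points $p_{ij}=p_{ji}$, where $1\le i<j\le 4$, we call the four planes $\Lambda_i=\la p_{ij}\mid j\ne i\ra$ a {\it tetrad}. Its {\it diagonals} are the three independent lines $\la p_{12},p_{34}\ra$, $\la p_{13},p_{24}\ra$, $\la p_{14},p_{23}\ra$. This configuration is the basis of the argument in~\cite{og} as well.

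\begin{clm}\label{clm:diagonal}
Let $H$ be the span of a tetrad. If a plane $\Lambda\not\subset H$ meets the four planes of the tetrad, then $\Lambda\cap H$ is a diagonal.
\end{clm}

\begin{proof}
The space $L=\Lambda\cap H$ is a point or a line. Choose $x_i\in L\cap\Lambda_i$, and let $z_{ij}$ be coordinates on $H$ dual to the $p_{ij}$. Some coordinate, say $z_{12}$, is not identically zero on $L$, so it has at most one zero there. As it vanishes on $\Lambda_3$ and $\Lambda_4$, we get $x_3=x_4=p_{34}$. Hence $z_{34}$ is not identically zero on $L$, and in the same way $x_1=x_2=p_{12}$.
\end{proof}

\begin{clm}\label{clm:fano}
The Fano family is complete in $\PP^6$.
\end{clm}

\begin{proof}
Let $\Lambda$ meet the seven planes. The four lines of $\PP^2_{\FF_2}$ which miss a point $p$ give a tetrad spanning the coordinate hyperplane $\{z_p=0\}$. So if $z_p$ is not identically zero on $\Lambda$, then by Claim~\ref{clm:diagonal} the plane $\Lambda$ contains two coordinate points with indices different from $p$. Applying this again, with one of these indices in place of $p$, we find three coordinate points in $\Lambda$. Their indices meet every line of $\PP^2_{\FF_2}$. Three non-collinear points meet only six lines, so the indices form a line.
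\end{proof}

\begin{prp}\label{prp:fano}
A finite complete family $T$ whose span has dimension at least $6$ is projectively equivalent to the Fano family.
\end{prp}

\begin{proof}
First we find a tetrad in $T$, as in~\cite{og}. We write $p_{ij}$ for the common point of distinct members $\Lambda_i,\Lambda_j$. Choose $\Lambda_1\neq\Lambda_2$ in $T$. Some plane through $p_{12}$ in the $4$-space $\la\Lambda_1,\Lambda_2\ra$ is not in $T$, hence is disjoint from some $\Lambda_3\in T$. Thus $p_{12}\notin\Lambda_3$ and $\Lambda_3\not\subset\la\Lambda_1,\Lambda_2\ra$. It follows that $H=\la\Lambda_1,\Lambda_2,\Lambda_3\ra$ has dimension $5$, and that $\la p_{12},p_{13},p_{23}\ra$ is a plane sharing a line with each of $\Lambda_1,\Lambda_2,\Lambda_3$. By Lemma~\ref{lmm:basic}(2) this plane is not in $T$, so it is disjoint from some $\Lambda_4\in T$. Then $\Lambda_i=\la p_{ij}\mid j\neq i\ra$ for $i\le 3$. Hence the six points $p_{ij}$ span $H$, and $\Lambda_1,\ldots,\Lambda_4$ is a tetrad.

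By hypothesis some $\Lambda_5\in T$ is not contained in $H$. By Claim~\ref{clm:diagonal} it cuts $H$ in a diagonal $L_5$, and every member of $T$ contained in $H$ must meet $L_5$. Lemma~\ref{lmm:basic}(3) provides two members $\Lambda_6,\Lambda_7$ disjoint from $L_5$. They are not contained in $H$, so they cut it in diagonals $L_6,L_7$. By Lemma~\ref{lmm:basic}(2) the diagonals $L_5,L_6,L_7$ are distinct, and all the remaining members of $T$ lie in $H$.

The point $q=p_{56}$ is outside $H$. Therefore $\la\Lambda_5,\Lambda_6\ra=\la q,L_5,L_6\ra$ is disjoint from $L_7$, and so it meets $\Lambda_7$ in one point only. That point lies on both $\Lambda_5$ and $\Lambda_6$, hence it is $q$. Thus $\Lambda_i=\la q,L_i\ra$ for $i=5,6,7$, and $\Lambda_1,\ldots,\Lambda_7$ is a Fano family in $\la H,q\ra$. By Claim~\ref{clm:fano} it is the whole of $T$.
\end{proof}

Together with Lemma~\ref{lmm:basic}(1), this proves Item~(1) of Theorem~\ref{thm:main}. By Remark~\ref{rmk:ambient} we may assume from now on that $N=5$.

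\section{Finite complete families in $\PP^5$}\label{sec:exist}

Let $V=\CC^6$. We identify planes in $\PP(V)$ with points of the Grassmannian $G=\Gr(3,V)\subset\PP(\bigwedge^3V)$. Fix an isomorphism $\bigwedge^6V\cong\CC$. Then $(\alpha,\beta):=\alpha\wedge\beta$ is a symplectic form on the $20$-dimensional space $\bigwedge^3V$, and two planes meet exactly when their Pl\"ucker vectors are orthogonal. Let $\LG$ be the variety of Lagrangian subspaces of $\bigwedge^3V$; it is smooth of dimension $55$. For $A\in\LG$ we consider the scheme
\begin{equation}
Z_A:=\PP(A)\cap G.
\end{equation}
The following dictionary is that of Section~3 of~\cite{og}.

\begin{rmk}\label{rmk:dictionary}
The points of $Z_A$ are pairwise incident planes. If they span $\PP(A)$ they form a complete family, because $A^{\bot}=A$. Conversely, the Pl\"ucker vectors of a complete family $T$ span an isotropic subspace. It lies in some $A\in\LG$, and by completeness $T$ is the set of points of $Z_A$.
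\end{rmk}

The next result will be proved in Section~\ref{sec:bound}, independently of the remainder of the present section.

\begin{prp}\label{prp:key}
Let $A\in\LG$, and suppose that the points of $Z_A$ form a finite complete family. Then the restriction map
\begin{equation}\label{restriction}
\Sym^2A^{\vee}\lra H^0(\cO_{Z_A}(2))
\end{equation}
is surjective, and $Z_A$ has length at most $20$.
\end{prp}

We now describe the twenty planes of~\cite{dgkkw}. View a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $V$ as the set of vertices of a complete graph. Its $15$ edges are partitioned into the five perfect matchings
\begin{equation}\label{matchings}
\begin{gathered}
\{e_1f_2,\,e_2f_3,\,e_3f_1\},\qquad \{e_1f_3,\,e_2f_1,\,e_3f_2\},\\
\{e_if_i,\,e_je_k,\,f_jf_k\}\quad\text{for $i=1,2,3$, where $\{i,j,k\}=\{1,2,3\}$.}
\end{gathered}
\end{equation}
To each matching $\{aa',bb',cc'\}$ in this list we attach the four planes
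\begin{equation}\label{twenty}
\PP\la a+\lambda a',\ b+\mu b',\ c+\nu c'\ra,\qquad \lambda,\mu,\nu\in\{\pm1\},\quad \lambda\mu\nu=1.
\end{equation}
Let $T_0$ be the resulting set of $20$ planes.

\begin{rmk}\label{rmk:bisection}
Call {\it bisection} any of the ten partitions of the basis into two triples. Every bisection can be relabelled as $\{e_1,e_2,e_3\}\cup\{f_1,f_2,f_3\}$, with either triple first, so that the matchings are still given by~\eqref{matchings}. In fact nine edges cross the bisection, and each matching contains one or three of them. So two matchings contain three, and the others contain one each. These last three crossing edges are disjoint, since the first two matchings use two of the three crossing edges at each vertex. Naming them $e_if_i$ forces~\eqref{matchings}.
\end{rmk}

\begin{clm}\label{clm:twenty}
The Pl\"ucker vectors of $T_0$ span a Lagrangian subspace $A_0$, and $T_0$ is the set of points of $Z_{A_0}$. In particular $T_0$ is a complete family.
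\end{clm}

\begin{proof}
Two planes attached to the same matching share one of the generators in~\eqref{twenty}. For two planes attached to different matchings, the six edges form a hexagon and the product of the six signs is $1$. Hence the six equations defining the two planes, each of the form $z_{a'}=\pm z_a$, have a non-zero solution. So the span $A_0$ is isotropic.

With wedge signs omitted, the Pl\"ucker vector of~\eqref{twenty} is
\begin{equation*}
(abc+a'b'c')+\lambda(a'bc+ab'c')+\mu(ab'c+a'bc')+\nu(abc'+a'b'c).
\end{equation*}
Letting the signs vary, we see that each of the four binomials belongs to $A_0$. They correspond to the four bisections crossed by all edges of the matching. By Remark~\ref{rmk:bisection} every bisection arises from some matching. Thus $A_0$ is Lagrangian, with a basis consisting of one binomial for each bisection. In other words, $A_0$ is defined by ten equations, each stating that two complementary Pl\"ucker coordinates agree up to a fixed sign.

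Now let $\PP(W)$ be a point of $Z_{A_0}$. By Remark~\ref{rmk:bisection} we may assume that its coefficient of $e_1\wedge e_2\wedge e_3$ is non-zero. Then $W$ has a basis $e_j+\sum_i m_{ij}f_i$, $j=1,2,3$. Let $M=(m_{ij})$, and let $\cof M=(c_{ij})$ be its matrix of cofactors. The ten equations take the form
\begin{equation*}
\det M=\epsilon,\qquad c_{ij}=\epsilon_{ij}m_{ij},
\end{equation*}
and the signs can be read off from members of $T_0$. The eight planes attached to the first two matchings correspond to the signed permutation matrices of $3$-cycles with determinant $1$. These satisfy $\cof M=M$, so $\epsilon=1$ and $\epsilon_{ij}=1$ for $i\ne j$. Next, $m_{11}$ and $c_{11}$ are the coefficients of $f_1\wedge e_2\wedge e_3$ and $e_1\wedge f_2\wedge f_3$. In the vector $(e_1+e_3)\wedge(e_2+f_2)\wedge(f_1+f_3)\in A_0$ these coefficients are $-1$ and $1$. So $\epsilon_{11}=-1$, and by symmetry $\epsilon_{22}=\epsilon_{33}=-1$.

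Thus $\cof M$ is obtained from $M$ by changing the sign of the diagonal. This operation does not change the principal $2\times2$ minors. Since $\cof(\cof M)=(\det M)M=M$, we get
\begin{equation*}
m_{ii}=(\cof(\cof M))_{ii}=c_{ii}=-m_{ii}.
\end{equation*}
Hence $M$ has zero diagonal and $\cof M=M$, so $M$ is orthogonal. Orthogonality of the rows now reads $m_{ik}m_{jk}=0$ for $\{i,j,k\}=\{1,2,3\}$. Therefore each column has a single non-zero entry, equal to $\pm1$, and $M$ is one of the eight matrices above.
\end{proof}

The other families are obtained by deforming $A_0$, in the way Severi smooths chosen nodes of a plane curve. The divisor of Lagrangians containing a decomposable vector, whose branches appear in the proof, is studied in~\cite{ogtax}; the computation of its tangent spaces is not new.

\begin{prp}\label{prp:exist}
For each $10\le k\le 20$ there are complete families of exactly $k$ planes in $\PP^5$, with at least $(20-k)$ moduli.
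\end{prp}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_{20}$ be Pl\"ucker vectors of the members of $T_0$, ordered so that the first ten are a basis of $A_0$. By Proposition~\ref{prp:key} the scheme $Z_{A_0}$ is reduced, and the evaluations at $\alpha_1,\ldots,\alpha_{20}$ are independent linear forms on $\Sym^2A_0^{\vee}$. Consider the proper map
\begin{equation*}
\pi\colon\cZ:=\{([\alpha],A)\in G\times\LG\mid \alpha\in A\}\lra\LG,
\end{equation*}
whose fiber over $A$ is $Z_A$. The variety $\cZ$ is a bundle over $G$ with fiber the Lagrangian Grassmannian of $\alpha^{\bot}/\la\alpha\ra$. So it is smooth of dimension $9+45=54$.

Fix a Lagrangian complement $B$ of $A_0$. A Lagrangian near $A_0$ is the graph of a linear map $\sigma\colon A_0\to B$, and sending it to the quadratic form $a\mapsto(a,\sigma a)$ gives a chart of $\LG$ with values in $\Sym^2A_0^{\vee}$. An arc in $\cZ$ through $([\alpha_i],A_0)$ is given by decomposable vectors $\alpha(t)=a(t)+\sigma(t)a(t)$, where $a(t)\in A_0$, $a(0)=\alpha_i$ and $\sigma(0)=0$. Thus
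\begin{equation*}
\alpha'(0)=a'(0)+\sigma'(0)\alpha_i.
\end{equation*}
If $\sigma'(0)=0$, the velocity of $[\alpha(t)]$ is tangent to both $G$ and $\PP(A_0)$, so it vanishes because $Z_{A_0}$ is finite and reduced. Hence $\pi$ embeds a neighborhood of $([\alpha_i],A_0)$ as a smooth hypersurface germ $D_i$ at $A_0$. Since $\alpha(t)$ is decomposable, Leibniz's rule gives $\alpha(0)\wedge\alpha'(0)=0$, that is $(\alpha_i,\sigma'(0)\alpha_i)=0$. So the tangent hyperplane of $D_i$ is the kernel of evaluation at $\alpha_i$.

It follows that there are coordinates $t_1,\ldots,t_{55}$ on a polydisc $\cU\subset\LG$ centered at $A_0$ such that $D_i=\{t_i=0\}$ for $i\le20$. As $\pi$ is proper, we may shrink $\cU$ so that $\pi^{-1}(\cU)$ is the disjoint union of twenty pieces mapping isomorphically onto $D_1,\ldots,D_{20}$. Let
\begin{equation*}
\cU_k:=\{A\in\cU\mid t_i(A)=0\text{ for $i\le k$, and }t_i(A)\ne0\text{ for $k<i\le20$}\}.
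\end{equation*}
For $A\in\cU_k$ the scheme $Z_A$ has exactly $k$ points. They depend holomorphically on $A$ and are close to $[\alpha_1],\ldots,[\alpha_k]$, so they span $\PP(A)$ if $\cU$ is small. Hence they form a complete family by Remark~\ref{rmk:dictionary}, and this family determines $A$. Finally $\dim\cU_k=55-k=(20-k)+35$.
\end{proof}

\section{The bound on the cardinality}\label{sec:bound}

It remains to prove Proposition~\ref{prp:key}, which by Remark~\ref{rmk:dictionary} implies Item~(2) of Theorem~\ref{thm:main}. We will use two standard facts about the smooth $9$-fold $G\subset\PP^{19}$.
\begin{enumerate}
\item[(G1)] The homogeneous coordinate ring $R$ of $G$ is Cohen--Macaulay~\cite{hochster}, and $\omega_G\cong\cO_G(-6)$.
\item[(G2)] The space $I_2$ of quadratic forms vanishing on $G$ has dimension $35=210-175$. Indeed $R_2$ is the Schur module of $V^{\vee}$ for the partition $(2,2,2)$, which has dimension $175$; see Lecture~15 of~\cite{fh}.
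\end{enumerate}
Throughout this section $A\in\LG$ is such that the points of $Z_A$ form a finite complete family $T$. We view the members of $T$ as $3$-dimensional subspaces of $V$.

\begin{lmm}\label{lmm:scalar}
An endomorphism $g$ of $V$ such that $gW\subset W$ for all $W\in T$ is a scalar.
\end{lmm}

\begin{proof}
Suppose not. Subtracting an eigenvalue, we may assume that $g$ is non-zero and singular. Let $P,Q$ be the spaces $\ker g$ and $\im g$, ordered so that $\dim P\le\dim Q$. Then $1\le\dim P\le3$ and $\dim Q=6-\dim P$. The rank formula for $g|_W$ gives
\begin{equation}\label{rank}
\dim(W\cap P)+\dim(W\cap Q)\ge3\qquad\text{for all $W\in T$.}
\end{equation}

Suppose that $\dim P=3$. If $P\notin T$, some $W\in T$ satisfies $W\cap P=0$, and then $W=Q$ by~\eqref{rank}. So, exchanging $P$ and $Q$ if necessary, we may assume that $Q\in T$. Every other $W\in T$ has $\dim(W\cap Q)=1$ by Lemma~\ref{lmm:basic}(2), hence $\dim(W\cap P)\ge2$. Any line of $\PP(P)$ now contradicts Lemma~\ref{lmm:basic}(3).

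Suppose that $\dim P=2$. A member of $T$ disjoint from the line $\PP(P)$ lies in the $3$-space $\PP(Q)$. By Lemma~\ref{lmm:basic}(2) there is at most one such member, against Lemma~\ref{lmm:basic}(3).

Suppose that $\dim P=1$. Then each member of $T$ contains $P$ or is contained in $Q$. Let $E=A\cap\bigwedge^3Q$. The variety $\Gr(3,Q)$ has codimension $3$ in $\PP(\bigwedge^3Q)$ and has finite intersection with $\PP(E)$, so $\dim E\le4$. The planes through the point $\PP(P)$ form a projective variety of dimension $6$, so infinitely many of them have Pl\"ucker vector orthogonal to $E$. Each of these meets every member of $T$, a contradiction.
\end{proof}

The next proof uses the well-known parametrization of the Pl\"ucker quadrics by $\mathfrak{sl}(V)$, see for instance~\cite{buc}.

\begin{crl}\label{crl:injective}
The restriction map $I_2\to\Sym^2A^{\vee}$ is injective.
\end{crl}

\begin{proof}
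Let $g\in\mathfrak{sl}(V)$ act on $\bigwedge^3V$ as a derivation. Since $(g\alpha,\beta)+(\alpha,g\beta)=0$, the bilinear form $(\alpha,g\beta)$ is symmetric. The quadratic form $q_g(\alpha):=(\alpha,g\alpha)$ vanishes on decomposable vectors, so $q_g\in I_2$.

If $q_g$ vanishes on $A$, then $gA\subset A^{\bot}=A$. The connected group $\{\exp(tg)\}$ then permutes the finite set $T$, hence fixes each of its members. By Lemma~\ref{lmm:scalar} the traceless map $g$ is a scalar, so $g=0$. Thus the composition $\mathfrak{sl}(V)\to I_2\to\Sym^2A^{\vee}$ is injective. By (G2) its first arrow is an isomorphism, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:key}]
Let $\ell_1,\ldots,\ell_8,x,y$ be a general basis of the space of linear forms on $\bigwedge^3V$ which vanish on $A$. The base locus of these forms on $G$ is finite, so the scheme
\begin{equation*}
C:=G\cap\{\ell_1=\cdots=\ell_8=0\}
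\end{equation*}
is a complete intersection curve in $G$, possibly singular. By (G1) and adjunction its dualizing sheaf is $\cO_C(2)$. Also by (G1), the ring $S=R/(\ell_1,\ldots,\ell_8)$ has depth $2$, so $S_d=H^0(\cO_C(d))$ for every $d$. Let $\cJ\subset\cO_C$ be the ideal sheaf of $Z_A$; the sections $x,y$ generate $\cJ(1)$. We claim that
\begin{equation}\label{hom}
\text{$\Hom(\cJ,\cO_C)$ is spanned by the inclusion.}
\end{equation}

Let $\varphi\colon\cJ\to\cO_C$ be a homomorphism. Choose linear forms $u,v$ on $\bigwedge^3V$ which restrict to $\varphi(x),\varphi(y)\in H^0(\cO_C(1))$. On $C$ we have $yu=\varphi(xy)=xv$, so $yu-xv$ is zero in $S_2$. This means that there are linear forms $h_1,\ldots,h_8$ with
\begin{equation*}
yu-xv+\sum_{i=1}^8\ell_ih_i\in I_2.
\end{equation*}
This quadratic form vanishes on $A$, so it is the zero polynomial by Corollary~\ref{crl:injective}. Therefore $yu=xv$ as polynomials on the vector space $\{\ell_1=\cdots=\ell_8=0\}$, on which $x$ and $y$ are linearly independent. It follows that $u=cx$ and $v=cy$ on that space, for some $c\in\CC$. This proves~\eqref{hom}.

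By Serre duality (Section~III.7 of~\cite{hart}) we have $H^1(\mathcal F)^{\vee}\cong\Hom(\mathcal F,\cO_C(2))$, functorially in the coherent sheaf $\mathcal F$ on $C$. Hence in the exact sequence
\begin{equation*}
H^0(\cO_C(2))\lra H^0(\cO_{Z_A}(2))\lra H^1(\cJ(2))\lra H^1(\cO_C(2))
\end{equation*}
the last map is dual to $\Hom(\cO_C,\cO_C)\to\Hom(\cJ,\cO_C)$, which is surjective by~\eqref{hom}. So the last map is injective, and the first is surjective. Every section of $\cO_C(2)$ is the restriction of a quadratic form on $\bigwedge^3V$, and $Z_A\subset\PP(A)$. Hence~\eqref{restriction} is surjective. By Corollary~\ref{crl:injective} its kernel contains a copy of $I_2$, and so
\begin{equation*}
\operatorname{length}Z_A\le\dim\Sym^2A^{\vee}-\dim I_2=55-35=20.\qedhere
\end{equation*}
\end{proof}

\end{document}
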